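\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hd}{\widehat{d}}

\begin{document}

\centerline{\Large\textbf{Positivity of the monopole formula}}
\bigskip\bigskip

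\centerline{\sf Table of Contents}
\smallskip
\centerline{\footnotesize\parbox{85mm}{
1.\quad{\tt Introduction}\\
2.\quad{\tt The Lusztig form for real $q$}\\
3.\quad{\tt Words on a circle and the norm formula}\\
4.\quad{\tt Nonvanishing}\\
5.\quad{\tt Examples}}}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{CHZ}, Cremonesi, Hanany and Zaffaroni attached to a representation
of a reductive group a series $H(z,q)$, the {\bf monopole formula}.
By \cite{BFN1}, it is the Hilbert series of an affine Poisson variety, the
Coulomb branch. Here $q$ records the degree, and $z$ runs over a torus $T$
acting on the variety. The Coulomb branches of quivers include slices in affine
Grassmannians and the Moore--Tachikawa varieties of type $A$ \cite{BFN2,BFN3}.

On the compact form $T_c$ of $T$, the coefficients of $H$ as a series in $q$
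are real, but they take both signs. Our aim is to decide whether the sum is
nevertheless positive on $T_c$ for all $0<q<1$. We prove that it is, for every
quiver without loops for which the series converges. The reason is an explicit
identity which presents $H$ as the {\bf square of the norm} of a vector in a
representation of a quantum Kac--Moody algebra.

Positivity is elementary in two situations. If the gauge group is a torus, the
terms of the series form a product of positive definite functions on a lattice.
If the Coulomb branch is also the Hamiltonian reduction of $T^*M$ by a group
with maximal compact subgroup $K$, and the moment map is flat, then $H$ is the
integral over $K$ of the positive function
$\det(1-q^2\mathrm{Ad}\,k)\,|\det_M(1-qzk)|^{-2}$. No such presentation is known
for the quivers of type $E$, or for a general wild quiver. To our knowledge the
question was open in these cases, although we have not seen it recorded as a
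conjecture.

We now give the precise statement. Let $I=\{1,\dots,r\}$ be the set of vertices
of a graph without loops, with $a_{ij}$ edges between $i\ne j$. Put $a_{ii}=-2$,
and for $\beta,\gamma\in\Z^I$ put
$$
a(\beta,\gamma)=\sum_{i,j}a_{ij}\beta_i\gamma_j,\qquad
\chi(\beta,\gamma)=\sum_i\beta_i\gamma_i-\sum_{i<j}a_{ij}\beta_i\gamma_j .
$$
Fix a dimension vector $d\in\Z_+^I$, $d\ne0$, and a framing $w\in\Z_+^I$.
The monopole formula is
\begin{equation}\label{mono}
H(z,q)=\sum_m q^{D(m)}\prod_{i\in I}\Big(z_i^{\sum_k m_{ik}}
\prod_{j\in\Z}\frac1{(1-q^2)(1-q^4)\cdots(1-q^{2b_{ij}})}\Big).
\end{equation}
The sum is over integers $m_{i1}\ge\dots\ge m_{id_i}$, $i\in I$; the number
$b_{ij}$ counts the $k$ with $m_{ik}=j$; and
$$
D(m)=\sum_{i,k}w_i|m_{ik}|+\sum_{i<j}a_{ij}\sum_{k,l}|m_{ik}-m_{jl}|
-2\sum_i\sum_{k<l}|m_{ik}-m_{il}| .
$$
For $0\le\gamma\le d$ set
$$
D_\gamma=w\cdot\gamma+a(\gamma,d-\gamma),\qquad \zeta_\gamma=z^\gamma q^{D_\gamma}.
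$$
We call the data {\bf convergent} if $D_\gamma>0$ for all $0<\gamma\le d$
(``good or ugly'' in the language of physics). One has
$D(m)=\sum_{j\ge1}(D_{\gamma_j^+}+D_{\gamma_j^-})$, where $\gamma^\pm_j$ counts,
at each vertex, the entries with $\pm m_{ik}\ge j$. So for convergent data
$D(m)\ge\max|m_{ik}|$, and (\ref{mono}) converges absolutely for $0<q<1$ and
$z\in T_c=\{|z_i|=1\}$. For other data it diverges.

Write $[n]=(q^{-n}-q^n)/(q^{-1}-q)$ and $[\gamma]!=\prod_i[\gamma_i]!$.
Let $V$ be the irreducible highest weight module of the quantum Kac--Moody
algebra with Cartan matrix $(-a_{ij})$, whose highest weight $\lambda$ has
coordinates $w_i$. Let $v$ be a highest vector. The Shapovalov form is the
symmetric bilinear form on $V$ with $\langle v,v\rangle=1$ and
$\langle f_iu,u'\rangle=\langle u,e_iu'\rangle$, where $[e_i,f_j]=\delta_{ij}[h_i]$.
Put $f^{(\beta)}=f_1^{\beta_1}\cdots f_r^{\beta_r}/[\beta]!$, and
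\begin{equation}\label{Theta}
\Theta(z)=\frac1{1-\zeta_d}\sum
\prod_{j=1}^{p-1}\frac{\zeta_{\gamma_j}\,q^{\chi(\gamma_{j+1}-\gamma_j,\,\gamma_j)}}
{1-\zeta_{\gamma_j}}\;
f^{(\gamma_1-\gamma_0)}f^{(\gamma_2-\gamma_1)}\cdots f^{(\gamma_p-\gamma_{p-1})},
\end{equation}
the sum being over all chains $0=\gamma_0<\gamma_1<\dots<\gamma_p=d$ in $\Z_+^I$.
The vector $\Theta(z)v$ lies in the weight space $V_\mu$, where
$\mu=\lambda-\sum d_i\alpha_i$.

\begin{theorem}\label{main}
Suppose that the data are convergent, $0<q<1$, and $z\in T_c$. Then

(i) $H(z,q)=q^{\,w\cdot d-\chi(d,d)}\,\langle\Theta(z)v,\Theta(z^{-1})v\rangle$;

(ii) $H(z,q)>0$.
\end{theorem}

The Shapovalov form is positive definite on the real form of $V$. So (i) writes
$H$ as a sum of $\dim V_\mu$ squares of absolute values of rational functions
of $z$, regular on the closed unit polydisk. Part (ii) says that these
functions have no common zero on $T_c$.

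The closest earlier results known to us are of two kinds. In \cite{FFJMM},
certain fermionic sums are shown to be norms of Whittaker vectors in Verma
modules, and in \cite{BF} they are identified with Hilbert series of zastava
spaces. These sums run over a cone, whereas (\ref{mono}) runs over all
magnetic charges. In the physics literature, partition functions of gauge
theories have been written as bilinear sums over vacua \cite{GO,BCZ}. This
requires the vacua to be isolated, which fails for most quivers.
Theorem \ref{main} needs no such assumption.

The paper is arranged as follows. Section 2 collects what we need about
Lusztig's form on a free algebra. In Section 3 we define an analogous form for
words written on a circle, and show that $H$ is one of its diagonal entries.
We then show that it reduces to the Shapovalov form modulo twisted commutators,
which proves (i). Part (ii) is proved in Section 4 with the help of a
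finite dimensional module over a cylindrical KLR algebra. The last section
contains examples. We prove nothing about quivers with loops, or about
representations which do not come from quivers.

\section{The Lusztig form for real $q$}

Throughout, $0<q<1$. The material of this section is essentially known. The
form is that of \cite[Ch.~1]{Lu}, the realization of $V$ by twisted commutators
goes back to \cite{Ro}, and the independence of the rank from $q$ also follows
from \cite{Ta}. We include proofs, since we need every real value of $q$.

\subsection{The free algebra.}
Let $\hI=I\sqcup\{\infty\}$, and put $a_{i\infty}=a_{\infty i}=w_i$,
$a_{\infty\infty}=-2$. We identify elements of $\hI$ with basis vectors of
$\Z^{\hI}$, and extend $a(\cdot,\cdot)$ to this lattice. Put $\hd=d+\infty$, so that
$D_\gamma=a(\gamma,\hd-\gamma)$.

Let $\F$ be the free $\C$-algebra on the letters $F_i$, $i\in\hI$. It is graded by
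the content $|x|\in\Z_+^{\hI}$ of a word $x$. For words $x=F_{i_1}\cdots F_{i_n}$ and
$y=F_{j_1}\cdots F_{j_n}$, let $\Sigma(x,y)$ be the set of $\sigma\in S_n$ with
$j_{\sigma(k)}=i_k$ for all $k$. Define a symmetric bilinear form by
$$
(x,y)=\sum_{\sigma\in\Sigma(x,y)}\ \prod_{k<l,\ \sigma(k)>\sigma(l)}q^{a_{i_ki_l}},
$$
words of different contents being orthogonal. For $\nu=|x|$ put
$s(\nu)=\sum_{k<l}a_{i_ki_l}$.

Given $\nu=\nu_1+\dots+\nu_p$, let
$r_{\nu_1,\dots,\nu_p}(x)=\sum q^{*}x_1\otimes\dots\otimes x_p$. The sum is over the ways
to split $x$ into subwords of contents $\nu_1,\dots,\nu_p$, and $*$ is the sum of
$a_{i_ki_l}$ over the pairs $k<l$ such that the $k$-th letter goes to a later subword
than the $l$-th. If $|y_j|=\nu_j$, the definitions give
\begin{equation}\label{coprod}
(x,y_1\cdots y_p)=(r_{\nu_1,\dots,\nu_p}(x),\,y_1\otimes\dots\otimes y_p).
\end{equation}
In particular $(xF_i,y)=(x,\partial_iy)$ and $(F_ix,y)=(x,\partial'_iy)$. Here
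$\partial_iF_j=\partial_i'F_j=\delta_{ij}$, and, with $h_i(x)=a(i,|x|)$,
$$
\partial_i(xy)=x\,\partial_iy+q^{h_i(y)}(\partial_ix)y,\qquad
\partial'_i(xy)=(\partial'_ix)y+q^{h_i(x)}x\,\partial'_iy .
$$
The operators $\partial_i$ commute with the $\partial'_j$. The radical $\Rad$ of the
form is a graded two-sided ideal, stable under $\partial_i$, $\partial'_i$ and
the reversal of words. Put $\f=\F/\Rad$.

\subsection{The module $V$.}
For homogeneous $u\in\F$ define
\begin{equation}\label{ef}
f_iu=F_iu-q^{h_i(u)}uF_i,\qquad e_iu=\frac{q^{-h_i(u)-2}}{q^{-1}-q}\,\partial_i'u .
\end{equation}

\begin{lemma}\label{sl2}
(i) The operators $e_i,f_i$ preserve $\mathrm{Ker}\,\partial_j$ for all $i,j$.

(ii) One has $(e_if_j-f_je_i)u=\delta_{ij}[h_i(u)]u$.

(iii) If $\partial_iu'=0$, then $(f_iu,u')=(q^{-1}-q)\,q^{h_i(u)}(u,e_iu')$.
\end{lemma}

\begin{proof}
The Leibniz rules give
\begin{gather*}
\partial_jf_iu=F_i\,\partial_ju-q^{h_i(u)+a_{ij}}(\partial_ju)F_i,\\
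\partial'_if_ju=q^{a_{ij}}f_j\,\partial'_iu+\delta_{ij}(1-q^{2h_i(u)})u .
\end{gather*}
The first identity and $\partial_j\partial_i'=\partial_i'\partial_j$ imply (i), and the
second implies (ii). In (iii) we have $(f_iu,u')=(u,\partial'_iu')$, and we may assume
that $h_i(u')=h_i(u)-2$.
\end{proof}

Let $U\subset\F$ be the span of the elements $f_{i_1}\cdots f_{i_k}F_\infty$ with
$i_1,\dots,i_k\in I$. By Lemma \ref{sl2}, it is killed by all $\partial_i$, $i\in I$, and
it is stable under $e_i,f_i$, $i\in I$. Note that $e_iF_\infty=0$, $h_i(F_\infty)=w_i$,
and $s(\nu+i)=s(\nu)+a(i,\nu)$. So Lemma \ref{sl2} and induction show that for any
homogeneous polynomials $X,Y$ of degree $k$ in the $f_i$, $i\in I$, with
$|XF_\infty|=\nu$,
\begin{equation}\label{shap}
(XF_\infty,YF_\infty)=(q^{-1}-q)^k\,q^{s(\nu)}\langle Xv,Yv\rangle .
\end{equation}

\subsection{Positivity.}

\begin{proposition}\label{psd}
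For each $\nu$, the Gram matrix of $(\cdot,\cdot)$ on the words of content $\nu$ is
positive semidefinite, and its rank is the same for all $q\in(0,1)$.
\end{proposition}

A continuous family of real symmetric matrices of constant rank has constant
signature. Hence the proposition follows from the next two lemmas. The first is
the usual Hall algebra computation, cf.\ \cite{Ri}.

\begin{lemma}
The Gram matrix is positive semidefinite for $q=2^{-1/2}$.
\end{lemma}

\begin{proof}
Orient the graph $\hI$. Let $E$ be an $\hI$-graded vector space of dimension $\nu$
over $\mathbb F_2$, and let $X$ be a uniformly random representation of the quiver
on $E$. A word $x$ specifies a type of complete graded flags in $E$. The number $M$
of flags of a given type depends only on $\nu$. Let $\phi_x$ be the number of
$X$-stable flags of type $x$.

In a basis adapted to a flag of type $x$, stability means that a certain set of
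matrix entries of $X$ vanishes. The size $c(x)$ of this set depends only on $x$.
Two flags of types $x,y$ have a common adapted basis, and a relative position
$\sigma\in\Sigma(x,y)$. The symmetric difference of their two sets of entries has size
$k(\sigma)=\sum a_{i_ki_l}$, summed over the inversions of $\sigma$ with $i_k\ne i_l$.
So both flags are stable with probability $2^{-(c(x)+c(y)+k(\sigma))/2}$. There are
$2^{l(\sigma)}M$ pairs in position $\sigma$, where $l(\sigma)$ is the number of
inversions with $i_k=i_l$. Therefore the expectation of $\phi_x\phi_y$ equals
$Mq^{c(x)+c(y)}(x,y)$.
\end{proof}

\begin{lemma}
The dimension of $\f_\nu$ does not depend on $q\in(0,1)$.
\end{lemma}

\begin{proof}
We use induction on the length $n$ of the words. The case $n\le1$ is trivial, so
let $n\ge2$.

{\it Case 1: $s(\nu)\ne0$.} Let $J\subset\Rad_\nu$ be the sum of the spaces
$\Rad_{\nu'}\F_{\nu''}$ and $\F_{\nu'}\Rad_{\nu''}$ with $\nu'+\nu''=\nu$ and
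$\nu',\nu''\neq0$. For a word $x$ of length $k$ put
$Sx=(-1)^kq^{s(|x|)}x^{\rm rev}$. For $x\in\F_\nu$ we have
\begin{equation}\label{antip}
\sum_{\nu'+\nu''=\nu}\mathrm{mult}\circ(S\otimes1)\,r_{\nu',\nu''}(x)=0 .
\end{equation}
Indeed, if $x$ is a word and $A$ is the set of positions going to the first
subword, the corresponding term is a word with coefficient $(-1)^{|A|}q^{*}$, where
$*=\sum_{l\in A}\sum_{k<l}a_{i_ki_l}$. Adding the first position to $A$ changes
only the sign.

Let $x\in\Rad_\nu$. By (\ref{coprod}),
$r_{\nu',\nu''}(x)\in\Rad\otimes\F+\F\otimes\Rad$. So (\ref{antip}) gives $x+Sx\in J$.
Since $S$ preserves $J$, we get $(1-q^{2s(\nu)})x=x-S^2x\in J$. Thus $\Rad_\nu=J$.

By induction, the radicals of smaller content vary continuously with $q$. Hence
$\dim J$ is lower semicontinuous in $q$. On the other hand, $\dim\Rad_\nu$ is upper
semicontinuous. So this dimension is constant.

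{\it Case 2: $s(\nu)=0$.} Then $a(\nu,\nu)=2s(\nu)-2n<0$, so $h:=a(i,\nu)<0$ for some
$i\in\hI$. Let $K\subset\f$ be the subalgebra generated by the elements $f_i^kF_j$,
$j\ne i$, $k\ge0$. We have
\begin{equation}\label{der}
f_i(uu')=(f_iu)u'+q^{h_i(u)}u\,f_iu' .
\end{equation}
Hence $K$ is stable under $f_i$, and it is killed by $\partial_i$. By (\ref{ef}), the
space $\sum_kKF_i^k$ is a left ideal containing $1$, so it equals $\f$. For $u\in K$ one has
$$
\partial_i(uF_i^k)=(1+q^{-2}+\dots+q^{-2(k-1)})\,uF_i^{k-1}.
$$
It follows that $\f\cong K\otimes\C[F_i]$ as a graded space, and that $K$ is the kernel of
$\partial_i$ on $\f$. In particular, $K$ is stable under $e_i$.

For $j\neq i$, the element $f_i^{a_{ij}+1}F_j$ is killed by $\partial_i$, and also by $e_i$
(Lemma \ref{sl2}(ii)). Every word of its content begins or ends with $F_i$, so it
lies in $\Rad$. By (\ref{der}), $f_i$ is locally nilpotent on $K$. Thus
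$\bigoplus_kK_{\nu+ki}$ is an integrable $U_q(\mathfrak{sl}_2)$-module, and its weight
multiplicities are symmetric. With $\nu'=\nu+hi$ this gives
$$
\dim\f_\nu-\dim\f_{\nu-i}=\dim K_\nu=\dim K_{\nu'}=\dim\f_{\nu'}-\dim\f_{\nu'-i},
$$
and the induction hypothesis applies.
\end{proof}

By (\ref{shap}), Proposition \ref{psd} implies that the Shapovalov form is
positive definite on the real form of $V$.

\section{Words on a circle and the norm formula}

From now on the data are convergent and $z\in T_c$. Put $N=\sum d_i$ and $n=N+1$.

\subsection{The circular form.}
Let $x=F_{i_1}\cdots F_{i_n}$ and $y$ be words of content $\hd$. For
$\sigma\in\Sigma(x,y)$, $m\in\Z^n$ and $k<l$, put
$$
c_{kl}=c_{lk}=\big|\,m_k-m_l+\mathbf 1_{\sigma(k)>\sigma(l)}\big| .
$$
This is the number of crossings of the $k$-th and $l$-th strands in a minimal
diagram of the affine permutation $k\mapsto\sigma(k)+nm_k$ on a cylinder.
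If $m_k=m_l$, then $c_{kl}$ is $1$ for an inversion of $\sigma$ and $0$ otherwise.
For any $k\neq l$ with $m_k>m_l$, we have
\begin{equation}\label{ckl}
c_{kl}=m_k-m_l-1+\mathbf 1_{k<l}+\mathbf 1_{\sigma(k)>\sigma(l)} .
\end{equation}
Define a bilinear form on $\F_{\hd}$ by
\begin{equation}\label{Cz}
C_z(x,y)=\sum_{\sigma\in\Sigma(x,y)}\sum_m\ \prod_{i_k\ne\infty}z_{i_k}^{m_k}
\prod_{k<l}q^{a_{i_ki_l}c_{kl}},
\end{equation}
where $m$ runs over the vectors whose entry at the letter $F_\infty$ is $0$. The exponent
of $q$ differs from $D(m)$ by a bounded amount, so the series converges absolutely.
It is a periodic version of the bilinear form of Varchenko \cite{Va}. Since
$q^{a_{ii}}>1$, the positivity theorem of \cite{BS} does not apply to it.

Let $\K_z\subset\F_{\hd}$ be the span of the twisted commutators $xF_i-z_iF_ix$, $i\in I$.
Let $x_0=F_\infty F_1^{d_1}\cdots F_r^{d_r}$.

\begin{proposition}\label{circ}
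(i) $C_z(\K_z,\F_{\hd})=C_z(\F_{\hd},\K_{z^{-1}})=0$.

(ii) $C_z(x_0,x_0)=(1-q^2)^N\,([d]!)^2\,H(z,q)$.

(iii) If $u,u'\in U_{\hd}$, then $C_z(u,u')=(u,u')$.
\end{proposition}

\begin{proof}
(i) Move the last letter of the first word to the front, keep the matching of letters, and
replace $m_n$ by $m_n-1$. This preserves all crossing numbers, because
$$
\big|\,m_k-m_n+\mathbf 1_{\sigma(k)>\sigma(n)}\big|
=\big|\,(m_n-1)-m_k+\mathbf 1_{\sigma(n)>\sigma(k)}\big| .
$$
Hence $C_z(xF_i,y)=z_iC_z(F_ix,y)$. Next, by (\ref{ckl}), the substitution
$(\sigma,m)\mapsto(\sigma^{-1},-m\circ\sigma^{-1})$ also preserves the crossing numbers.
So $C_z(x,y)=C_{z^{-1}}(y,x)$, which gives the second equality.

(ii) Here $\sigma$ preserves the blocks of equal letters. For letters in different
blocks, $c_{kl}=|m_k-m_l|$. Consider a block of length $b=d_i$, and fix the multiset of the
entries of $m$ on it. Let $b_j$ be their multiplicities, and let
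$g=\binom b2-\sum_j\binom{b_j}2$ be the number of pairs of unequal entries.

Order the block by decreasing $m_k$, breaking ties by position. By (\ref{ckl}), the
sum of the $c_{kl}$ over the block equals
$$
\sum_{k<l}|m_k-m_l|-g+\#\{k<l:m_k>m_l\}+\mathrm{inv}(\sigma),
$$
where inversions of $\sigma$ are counted with respect to the new order. The sum of
$q^{-2\,\mathrm{inv}(\sigma)}$ over $S_b$ is $q^{-\binom b2}[b]!$. The sum of
$q^{-2\#\{k<l:\,m_k>m_l\}}$ over the rearrangements of $m$ is $q^{-g}[b]!/\prod_j[b_j]!$.
So the block contributes $q^{-2\sum_{k<l}|m_k-m_l|}$ times
$$
\frac{([b]!)^2}{\prod_jq^{\binom{b_j}2}[b_j]!}
=\frac{([b]!)^2\,(1-q^2)^b}{\prod_j(1-q^2)(1-q^4)\cdots(1-q^{2b_j})} .
$$
Multiplying over the blocks, we obtain (\ref{mono}).

(iii) Group the terms of (\ref{Cz}) according to the set $j_1<\dots<j_p$ of values of $m$ and
the contents $\nu_1,\dots,\nu_p$ of the corresponding level sets. A term of a given group
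amounts to a splitting of $x$ into subwords $x_1,\dots,x_p$ of these contents, a similar
splitting of $y$, and elements of $\Sigma(x_t,y_t)$, $t=1,\dots,p$.

In (\ref{ckl}), the summand $m_k-m_l-1$ contributes a factor which is constant on the
group. The summand $\mathbf 1_{k<l}$ contributes the weight of the splitting of $x$ in
$r_{\nu_1,\dots,\nu_p}(x)$. The last summand contributes the weight of the splitting of
$y$ in $r_{\nu_p,\dots,\nu_1}(y)$. Thus, if we write
$$
r_{\nu_1,\dots,\nu_p}(u)=\sum u_1\otimes\dots\otimes u_p,\qquad
r_{\nu_p,\dots,\nu_1}(u')=\sum u'_p\otimes\dots\otimes u'_1,
$$
then the contribution of the group to $C_z(u,u')$ is a multiple of
$$
\sum\prod_t(u_t,u_t')=\sum(u,\,u'_1\cdots u'_p)=\sum(u_p\cdots u_1,\,u').
$$
Both equalities come from (\ref{coprod}).

The space $U$ is orthogonal to every word ending in a letter $F_i$, $i\in I$. So the second
expression vanishes unless $\nu_p$ contains $\infty$, and the third vanishes unless
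$\nu_1$ contains $\infty$. As $\infty$ occurs only once, we must have $p=1$, that is, $m=0$.
The terms with $m=0$ add up to $(u,u')$.
\end{proof}

\subsection{Reduction modulo twisted commutators.}
Let $\Theta(z)$ act on $\F$ through the operators (\ref{ef}), and write $\equiv$ for
congruence modulo $\K_z$.

\begin{lemma}\label{red}
One has $\F_{\hd}=U_{\hd}+\K_z$, and $x_0/[d]!\equiv z^d\,\Theta(z)F_\infty$.
\end{lemma}

\begin{proof}
Using the rule $F_iu=f_iu+q^{h_i(u)}uF_i$, we can write any word of content $\hd$ as a
combination of products $uY$, where $u\in U$ and $Y$ is a word in the letters $F_i$, $i\in I$.
Let $|Y|=\gamma\ne0$. Then $uY\equiv z^\gamma Yu$. By the same rule,
$Yu-q^{D_\gamma}uY$ is a combination of products $u'Y'$ with $u'\in U$ and $Y'$ shorter than $Y$.
Since $|\zeta_\gamma|<1$, the first claim follows by induction.

Let us make this explicit for $Y=F^{(\gamma)}:=F_1^{\gamma_1}\cdots F_r^{\gamma_r}/[\gamma]!$.
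We move the letters of $Y$ through $u$, starting from the right. Each letter either acts as
$f_i$ or passes to the other side. If the $k$-th letter passes, it picks up $q^{h_{i_k}(u)}$, and
also $q^{a_{i_ki_l}}$ for each $l>k$ such that the $l$-th letter has acted. Let $\delta$ be the
content of the passing letters. Summing over their positions by the $q$-binomial theorem, we get
$$
F^{(\gamma)}u=\sum_{0\le\delta\le\gamma}q^{a(\delta,|u|)-\chi(\delta,\gamma-\delta)}
\,(f^{(\gamma-\delta)}u)\,F^{(\delta)} .
$$
Now $|u|=\hd-\gamma$, and $a(\beta,\delta)=-\chi(\beta,\delta)-\chi(\delta,\beta)$. So the exponent
equals $D_\delta+\chi(\gamma-\delta,\delta)$, and
$$
uF^{(\gamma)}\equiv\frac{z^\gamma}{1-\zeta_\gamma}\sum_{0\le\delta<\gamma}
q^{D_\delta+\chi(\gamma-\delta,\delta)}\,(f^{(\gamma-\delta)}u)\,F^{(\delta)} .
$$
Iterating this relation, starting from $u=F_\infty$ and $\gamma=d$, we obtain (\ref{Theta}).
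\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply Lemma \ref{red} to $z$ in the first argument of $C_z$, and to $z^{-1}$ in the second.
By Proposition \ref{circ},
\begin{equation}\label{Hnorm}
(1-q^2)^NH(z,q)=(\Theta(z)F_\infty,\ \Theta(z^{-1})F_\infty).
\end{equation}
By (\ref{shap}), this gives $H=q^{s(\hd)-N}\langle\Theta(z)v,\Theta(z^{-1})v\rangle$.
Finally, $s(\hd)-N=w\cdot d-\chi(d,d)$.
\end{proof}

The same argument applies to an arbitrary pair of words. Together with
Proposition \ref{psd}, it gives the following result.

\begin{corollary}
The matrix $(C_z(x,y))$, indexed by the words of content $\hd$, is Hermitian and positive
semidefinite. Its rank is $\dim V_\mu$ for all $z\in T_c$ and $0<q<1$.
\end{corollary}

\section{Nonvanishing}

\subsection{A twisted trace.}
Part (ii) of Theorem \ref{main} rests on the following proposition.

\begin{proposition}\label{trace}
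There is a linear functional $\tau$ on $\F_{\hd}$ which vanishes on $\K_z$ and on $\Rad_{\hd}$, and
satisfies $\tau(x_0)\ne0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Lemma \ref{red}, $\tau(\Theta(z)F_\infty)\ne0$. So $\Theta(z)F_\infty\notin\Rad$. For $z\in T_c$,
the element $\Theta(z^{-1})F_\infty$ is the complex conjugate of $\Theta(z)F_\infty$ in the basis
of words. By Proposition \ref{psd}, the right hand side of (\ref{Hnorm}) is strictly positive.
\end{proof}

We will obtain $\tau$ as the character of a module.

\subsection{KLR algebras.}
Let $R$ be the complex algebra which Khovanov and Lauda \cite{KL1,KL2} attach to the Cartan matrix
$(-a_{ij})_{i,j\in\hI}$ and the content $\hd$. It is generated by orthogonal idempotents $1_x$, one
for each word $x=F_{i_1}\cdots F_{i_n}$ of this content, by commuting elements $t_1,\dots,t_n$, and
by $\psi_1,\dots,\psi_{n-1}$. It is graded by $\deg t_k=2$ and $\deg\psi_k1_x=a_{i_ki_{k+1}}$. We write
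$\dim_q$ for graded dimension. We use the following results of \cite{KL1,KL2}.

\smallskip
(a) The $t_k$ commute with the $1_x$. One has $\psi_k1_x=1_{s_kx}\psi_k$, and
$\psi_k\psi_l=\psi_l\psi_k$ for $|k-l|>1$. Each of the elements
$$
(\psi_kt_l-t_{s_k(l)}\psi_k)1_x,\qquad \psi_k^21_x,\qquad
(\psi_k\psi_{k+1}\psi_k-\psi_{k+1}\psi_k\psi_{k+1})1_x
$$
lies in $\C[t_1,\dots,t_n]1_x$. The algebra acts faithfully on $\bigoplus_x\C[t_1,\dots,t_n]1_x$. The
formula for the action of $\psi_k$ involves only the letters and variables in positions $k,k+1$,
and is the same for all $k$.

(b) There are a nonzero idempotent $\e\in1_{x_0}R1_{x_0}$ of degree $0$ and an integer $\kappa$ such that
$$
\dim_q1_{x_0}M=q^{\kappa}[d]!\dim_q\e M,\qquad
\dim_qM'1_{x_0}=q^{-\kappa}[d]!\dim_qM'\e
$$
for graded left modules $M$ and graded right modules $M'$. (This is because nil-Hecke algebras are
matrix algebras.)

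(c) Regard $q$ as an indeterminate. For a finite dimensional graded $R$-module $M$, the functional
$x\mapsto\dim_q1_xM$ vanishes on the radical of $(\cdot,\cdot)$ over $\mathbb Q(q)$. (This is because
$x\mapsto[R1_x]$ defines a map from Lusztig's algebra to $K_0(R)$.)

\subsection{The cylindrical algebra.}
Let $\A$ be generated by $R$ and an element $\rho$, with the relations
$$
\rho^n=1,\qquad\rho\,1_{xF_i}=1_{F_ix}\,\rho,\qquad
\rho\,t_k=t_{k+1}\rho,\qquad\rho\,\psi_l=\psi_{l+1}\rho .
$$
Here $i\in\hI$, the index $k$ is taken modulo $n$, and $1\le l\le n-2$. This is a version of Webster's
cylindrical KLRW algebra \cite{We}. Put $\deg\rho=0$. The algebra $\A$ has a second grading, by
$\Z^{\hI}/\Z\hd\cong\Z^I$, in which $R$ has degree $0$ and $\rho1_{xF_i}$ has degree $-i$. Unless we say
otherwise, degree refers to the first grading.

\begin{lemma}\label{local}
The grading of $\A$ is bounded below, with finite dimensional components. The algebra $\e\A\e$ lives in
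nonnegative degrees, and its component of degree $0$ is $\C\e\neq0$.
\end{lemma}

\begin{proof}
The polynomial representation in (a) extends to $\A$, with $\rho$ acting by the cyclic shift. So
$\e\ne0$ in $\A$.

Put $\psi_n=\rho\psi_{n-1}\rho^{-1}$. Then $\rho\psi_n\rho^{-1}=\rho^n\psi_1\rho^{-n}=\psi_1$. Conjugating
the relations (a) by powers of $\rho$, we see that $\psi_1,\dots,\psi_n$ satisfy the commutation and braid
relations of the affine symmetric group, and $\psi_k^2=0$, modulo terms with fewer $\psi$'s. Choose a reduced
expression for each element $\pi$ of the extended affine symmetric group modulo $\rho^n$, and let $\psi_\pi$ be
the corresponding product of the $\psi_k$ and $\rho$. By induction on the number of $\psi$'s, the elements
$\psi_\pi t_1^{k_1}\cdots t_n^{k_n}1_x$ span $\A$.

The elements $\pi$ which carry $x$ to $y$ are indexed by the pairs $(\sigma,m)$ in (\ref{Cz}), and
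$\deg\psi_\pi1_x=\sum_{k<l}a_{i_ki_l}c_{kl}$. So, coefficient by coefficient,
$$
\dim_q1_y\A1_x\le\frac{C_1(x,y)}{(1-q^2)^n},
$$
where $C_1$ is $C_z$ at $z=1$. The right hand side is a Laurent series in $q$, since $D(m)\ge\max|m_{ik}|$.
This proves the first claim. Taking $x=y=x_0$, and using (b) and Proposition \ref{circ}(ii), we get
$$
([d]!)^2\dim_q\e\A\e\le([d]!)^2\,\frac{H(1,q)}{1-q^2}.
$$
As $H(1,q)=1+O(q)$, the second claim follows by comparing lowest terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
By Lemma \ref{local}, projection to degree $0$ is an algebra homomorphism $\varepsilon:\e\A\e\to\C$. It is
homogeneous for both gradings. Consider the bigraded $\A$-module
$$
L=\A\e\,/\,\{b\in\A\e:\ \varepsilon(\e\A b)=0\}.
$$
Then $\e L=\C$, in bidegree $(0,0)$. If $b$ has large degree, then $\e\A b$ lives in positive degrees, because
the grading of $\A$ is bounded below. So $L$ is finite dimensional. Put
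$$
\tau(x)=\sum_{k\in\Z,\ \gamma\in\Z^I}\dim(1_xL)_{k,\gamma}\;q^kz^\gamma .
$$
By (b), $\tau(x_0)=q^\kappa[d]!\ne0$. For $i\in I$, the element $\rho$ gives an isomorphism
$1_{xF_i}L\to1_{F_ix}L$ of bidegree $(0,-i)$. Hence $\tau(xF_i)=z_i\tau(F_ix)$, so $\tau$ vanishes on $\K_z$.

Each component of $L$ for the second grading is a graded $R$-module. By (c), $\tau$ vanishes on the radical
over $\mathbb Q(q)$. By Proposition \ref{psd}, the rank of the Gram matrix at our value of $q$ is its generic
rank. So Cramer's rule gives a basis of the generic radical which is regular at this value and specializes
to a basis of $\Rad_{\hd}$. Thus $\tau$ vanishes on $\Rad_{\hd}$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Examples}

\subsection{Small quivers.}

\begin{example}
Let $r=1$, $d=2$, $w\ge3$. Then $\zeta_1=zq^{w-2}$ and $\zeta_2=z^2q^{2w}$, and
$$
\Theta(z)=\frac1{1-\zeta_2}\Big(f^{(2)}+\frac{q\zeta_1}{1-\zeta_1}f^2\Big)
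=\frac{f^{(2)}}{(1-zq^{w-2})(1-zq^w)} .
$$
Since $\langle f^{(2)}v,f^{(2)}v\rangle=[w][w-1]/[2]$, Theorem \ref{main} gives
$$
H=\frac{(1-q^{2w})(1-q^{2w-2})}{(1-q^2)(1-q^4)\,|1-zq^{w-2}|^2\,|1-zq^w|^2}.
$$
This agrees with the formula for $U(2)$ with $w$ flavors in \cite{CHZ}.
\end{example}

\begin{example}
Take the graph $A_2$, with $d=w=(1,1)$. Then
$$
\Theta(z)=\frac1{1-q^2z_1z_2}\Big(\frac{f_1f_2}{1-q^2z_1}+\frac{qz_2\,f_2f_1}{1-q^2z_2}\Big).
$$
The vectors $f_1f_2v$ and $f_2f_1v$ have square norm $[2]$ and inner product $1$. We obtain
$H=1+q^2\,\mathrm{ch}\,\mathfrak{sl}_3+\dots$, as expected for the closure of the minimal nilpotent orbit
of $\mathfrak{sl}_3$.
\end{example}

\subsection{Finite and affine types.}
One has $D_\gamma=\sum_i\gamma_i\mu(h_i)-a(\gamma,\gamma)$. So the data are convergent if the graph is of
finite type and $\mu$ is dominant. The same holds if the graph is of affine type and $\mu$ is dominant of
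positive level.

\begin{example}
In finite type, the Coulomb branch is a transversal slice in the affine Grassmannian \cite{BFN2}. Let $\lambda$
be the highest root $\theta$, and let $\mu=0$. Then the slice is the closure of the minimal nilpotent orbit,
whose coordinate ring is the sum of the irreducible modules with highest weights $k\theta$, $k\ge0$. So for
every compact simple Lie group of type $ADE$, their characters $\mathrm{ch}_{k\theta}$ satisfy
$$
\sum_{k\ge0}\mathrm{ch}_{k\theta}(g)\,q^{2k}>0
$$
for all elements $g$ and all $0<q<1$. The number of squares in Theorem \ref{main}(i) is the rank of the group.
\end{example}

\begin{example}
In affine type, let $\lambda$ be the basic weight and $d=k\delta$. Then (\ref{mono}) is the series used in
\cite{CFHM} to compute the Hilbert series of the moduli space of $k$ instantons. It is positive on $T_c$ for
all $k$, including the types $E_6,E_7,E_8$, for which there is no ADHM construction.
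\end{example}

\subsection{Star-shaped quivers.}
Attach $\ell\ge3$ legs with dimensions $b-1,\dots,2,1$ to a central vertex of dimension $b\geq2$. Declare the
end of one leg to be the vertex $\infty$. For $0<\gamma\le d$, let $\gamma_1,\dots,\gamma_b$ be the entries of $\gamma$
along a leg, ending at the center. Put $\gamma_0=0$ and $p_k=\gamma_k-\gamma_{k-1}$. Then
$$
D_\gamma=(\ell-2)\,\gamma_b(b-\gamma_b)+\sum_{\rm legs}\ \sum_{k=1}^b p_k(p_k-1).
$$
This vanishes only if all $p_k$ on all legs are $0$, or all are $1$. Both cases are excluded by
$0<\gamma\le d$, so the data are convergent. By \cite{BFN3}, the Coulomb branch is the Moore--Tachikawa variety
of $SL_b$ for a sphere with $\ell$ punctures. Thus its Hilbert series is positive on $T_c$.

\begin{remark}
In \cite{CHMZ}, this series is identified with the Hall--Littlewood index of \cite{GRRY}. That index has a
two-parameter deformation built from Macdonald polynomials. Our method does not decide whether the
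deformation is positive.
\end{remark}

\end{document}
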